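# An Exact Gaussian Jump Expansion for the Multidimensional Caldeira–Leggett Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an unbiased algorithm for the real-time reduced density matrix of the $D$-dimensional Caldeira–Leggett model. It has no Dyson truncation error, no semiclassical error and no spatial grid. Gaussian wave packets carry the system–bath coupling exactly, and the anharmonicity is converted into random jumps between packets. Suppose that the potential is a quadratic form plus a function $U$ with a finite third Fourier moment $\|U\|_3$. Then the term with $n$ jumps is bounded by $\Lambda^n/n!$, where $\Lambda\le C\sqrt\epsilon\,\|U\|_3$. The constant is independent of the semiclassical parameter $\epsilon$, the temperature and the bath size, and it remains bounded at order-one friction. For superpositions of Gaussians as initial data, accuracy $\delta$ requires $O(\delta^{-2})$ packets for observables and $O(\delta^{-1})$ packets per sample of the position distribution, uniformly in $\epsilon\le1$. For extensive potentials the packet count grows as $\exp(C\sqrt\epsilon D)$, and we prove that this order is optimal for the weight of Gaussian representations. For local observables of chains, the cost is independent of $D$.

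## 1 Introduction

A quantum particle in contact with an environment loses energy and coherence. The Caldeira–Leggett model [1] describes both effects through a linear coupling to harmonic oscillators. It is hard to simulate for two reasons: the bath has memory, and the wave function oscillates on a small scale $\epsilon$ in each of $D$ spatial directions.

Many methods address the memory, including influence functionals [2, 3], hierarchical equations [4] and stochastic wave functions [5]. For a continuous coordinate, Wang, Yang and Cai [6] combined the inchworm method with the frozen Gaussian approximation (FGA). Zhan, Pan and Cai [7] reached two dimensions by factorizing the Dyson series with a rank-$r$ approximation of the bath correlation function. Their algorithm costs

$$O\big(N_{\rm qp}(N_xN_y+DN_t^2+(\bar N+rD)^{\bar N}N_x)\big).$$

Here $N_{\rm qp}\gtrsim\epsilon^{-D}$ counts trajectories, $N_x$ and $N_y$ count grid points, $N_t$ counts time steps, and $\bar N$ is the truncation order. The result carries the $O(\epsilon)$ error of FGA as well as the truncation error, and the simulations use friction of order $\epsilon^2$.

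More recently, Zhu and Cai [8] reached three dimensions with a polynomial chaos method. It uses a tensor-product spatial basis and a truncated chaos expansion, and its error theorem assumes that the system Hamiltonian and the coupling operator are bounded. The rank truncation estimate of Chen and Cai [9] also requires a bounded coupling operator.

Semiclassical methods avoid the spatial basis [10–12]. Frozen Gaussian sampling has a sampling error controlled uniformly in $\epsilon$ in closed [13] and Markovian [14] settings, and FGA has been combined with a stochastic description of a non-Markovian bath [15]. These methods retain a semiclassical error at fixed $\epsilon$.

In this paper, we expand in the anharmonicity felt by a moving wave packet and keep the coupling to all orders. Under the assumptions of Sect. 2, this gives the following results.

- **Exactness.** The expansion converges factorially for every $\epsilon$, coupling strength and temperature (Theorem 3.3). With only a third Fourier moment, truncation after $\bar N$ jumps has error $O(\epsilon^{(\bar N+1)/2})$.
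- **Uniform cost.** Sampling the expansion gives an unbiased estimator, trace-norm error bounds, and a sampler for the position distribution (Theorem 3.4). Both $N_{\rm qp}$ and $(\bar N+rD)^{\bar N}$ disappear from the cost.
- **Dimension.** The remaining factor $\exp(C\sqrt\epsilon D)$ is optimal among Gaussian representations of the wave function (Proposition 4.1). It can be avoided for local observables of chains (Proposition 4.2).

Several ingredients come from earlier work. Series in the residual of a Gaussian propagator were introduced by Pollak, Shao and Zhang [16] and applied to dissipative systems by Moix and Pollak [17]. Maslov and Chebotarev [18] represented Fourier potentials by Poisson jumps, whose rate in the present scaling is of order $1/\epsilon$. Lu and Zhou [19] sampled a series of Gaussian packets by a jump process between energy surfaces. Decompositions into Gaussian states and their sparsification are used to simulate bosonic circuits [20–22].

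The new step is to write the residual exactly as an average of packets of *unchanged width*, with total weight $O(\sqrt\epsilon)$. A single width estimate, uniform in the bath, then controls every order of the series.

Sect. 2 rewrites the model with a vacuum bath of low rank. Sect. 3 derives the expansion and the algorithm. Sect. 4 treats three examples analytically, and Sect. 5 concludes. No numerical experiments are reported.

## 2 Open quantum systems

We consider the model of [7], with $x,z_l\in\mathbb R^D$ and $p=-i\epsilon\nabla_x$:

$$H=H_s+\sum_{l=1}^L\Big(-\frac{\epsilon^2}{2}\nabla_{z_l}^2+\frac{\omega_l^2}{2}|z_l|^2+c_l\,x\cdot z_l\Big),\qquad H_s=\frac{|p|^2}{2}+V(x)+\frac\kappa2|x|^2,\tag{1}$$

where $\kappa=\sum_lc_l^2/\omega_l^2$. Initially the system is in a normalized state $\psi$ and the bath is thermal at inverse temperature $\beta\in(0,\infty]$. We seek the reduced density matrix $\rho_s(t)$ for $0\le t\le T$.

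The potential is assumed to be real and of the form

$$V(x)=\tfrac12x\cdot Kx+U(x),\qquad U(x)=\int e^{ik\cdot x}\mu(dk),\qquad \|U\|_\alpha:=\int|k|^\alpha|\mu|(dk)<\infty.\tag{2}$$

Here $K$ is real symmetric, $\mu$ is a finite complex measure, and $\alpha\in[2,3]$. Thus $U$ has bounded continuous derivatives up to order two. We put $M=\|K\|+\sup_x\|\nabla^2U(x)\|$. Neither convexity nor analyticity is assumed.

The initial state is assumed to be

$$\psi=\sum_{j=1}^Jb_j\psi_j,\qquad Z_0:=\sum_{j=1}^J|b_j|.\tag{3}$$

Each $\psi_j$ is a normalized Gaussian whose covariance matrix in $(x,p)$ is at most $\epsilon\sigma_0^2I$. The centers are arbitrary.

### 2.1 An equivalent form with a vacuum bath

Let $f:[0,T]\to\mathbb C^r$ and $\eta:[0,T]\to\mathbb R^D$ be continuous. Take annihilation operators $a_{j,d}$, $j\le r$, $d\le D$, with vacuum $\Omega$, and define

$$H(t)=H_s+x\cdot\big(F(t)+\eta(t)\big),\qquad F_d(t)=\sum_{j=1}^r\big(f_j^*(t)a_{j,d}+f_j(t)a_{j,d}^\dagger\big).\tag{4}$$

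Let $\mathcal D$ be the domain of the harmonic oscillator in all $D(r+1)$ coordinates. A quadratic Hamiltonian with piecewise continuous coefficients has a unitary propagator that is strongly continuous on $\mathcal D$ and maps Gaussians to Gaussians [23]. Multiplication by $U$ is bounded on both $L^2$ and $\mathcal D$. Hence (4) has a unitary propagator $\mathcal U(t,s)$ that preserves $\mathcal D$. We write

$$\Psi(t)=\mathcal U(t,0)(\psi\otimes\Omega),\qquad \rho_\eta(t)=\operatorname{tr}_b|\Psi(t)\rangle\langle\Psi(t)|.$$

Set $g_l=c_l\sqrt{\epsilon/(2\omega_l)}$ and $\bar n_l=(e^{\beta\epsilon\omega_l}-1)^{-1}$. The following two reformulations are standard [24, 25].

**Proposition 2.1.** *We have $\rho_s(t)=\mathbb E\rho_\eta(t)$ for either of the following choices.*

- *Form (A): $\eta=0$ and $f(t)=\big(g_l\sqrt{\bar n_l+1}\,e^{i\omega_lt},\ g_l\sqrt{\bar n_l}\,e^{-i\omega_lt}\big)_{l\le L}$.*
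- *Form (B): $f(t)=(g_le^{i\omega_lt})_{l\le L}$ and $\eta_d(t)=2\sum_lg_l\operatorname{Re}(\gamma_{l,d}e^{-i\omega_lt})$. The $\gamma_{l,d}$ are independent circular complex Gaussians with $\mathbb E|\gamma_{l,d}|^2=\bar n_l$.*

*Proof.* In the interaction picture of the free bath, $c_lz_{l,d}$ becomes $g_l(\hat b_{l,d}e^{-i\omega_lt}+\text{h.c.})$, where $\hat b_{l,d}$ is the annihilation operator of that oscillator. The thermal state is the restriction of a two-mode vacuum under the Bogoliubov transformation $\hat b=\sqrt{\bar n+1}\,a+\sqrt{\bar n}\,\tilde a^\dagger$, which gives (A). It is also the Gaussian mixture of coherent states $|\gamma\rangle$, and the displacement $\hat b=a+\gamma$ gives (B). These transformations do not act on the system. ∎

### 2.2 Langevin equation

The bath enters our estimates through two constants. With $\langle f,g\rangle=\sum_jf_j^*g_j$, define

$$\Gamma(t,s)=\kappa(t-s)+\frac2\epsilon\int_s^t(t-u)\operatorname{Im}\langle f(u),f(s)\rangle\,du,$$

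$$\Gamma=\sup_{0\le s\le t\le T}|\Gamma(t,s)|,\qquad \theta=\epsilon^{-1/2}\sup_{t\le T}\Big|\int_0^t(t-s)f(s)\,ds\Big|.$$

**Proposition 2.2.** *On $\mathcal D$, the operators $x(t)=\mathcal U(t,0)^\dagger x\,\mathcal U(t,0)$ satisfy*

$$x(t)=x+tp-\int_0^t(t-s)\big[\nabla V(x(s))+F(s)+\eta(s)\big]ds-\int_0^t\Gamma(t,s)x(s)\,ds.\tag{5}$$

*In both forms, $\Gamma\le\kappa T$. Moreover,*

$$\theta^2\le\frac{\kappa T^3}{2}+\frac{\kappa T^4}{4\beta\epsilon}\ \text{ in form (A)},\qquad \theta^2\le\frac{\kappa T^3}{2}\ \text{ in form (B)}.\tag{6}$$

*Proof.* The Heisenberg equation $\dot a_{j,d}=-(i/\epsilon)f_jx_d$ shows that the evolved bath force at time $u$ equals

$$F(u)+\frac2\epsilon\int_0^u\operatorname{Im}\langle f(u),f(s)\rangle\,x(s)\,ds.$$

Inserting this into the equation for $\ddot x$ and integrating twice gives (5), an integrated quantum Langevin equation [26].

In both forms, $\operatorname{Im}\langle f(u),f(s)\rangle=-\sum_lg_l^2\sin\omega_l(u-s)$. Integration gives

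$$\Gamma(t,s)=\sum_l\frac{c_l^2}{\omega_l^3}\sin\omega_l(t-s),$$

so $\Gamma\le\kappa T$. Next,

$$\Big|\int_0^t(t-s)e^{\pm i\omega s}ds\Big|^2\le\min\Big(\frac{t^4}{4},\frac{4t^2}{\omega^2}\Big)\le\frac{t^3}{\omega}.$$

Summing the last bound against $g_l^2/\epsilon$ gives $\kappa T^3/2$. Form (A) has the additional weights $2\bar n_lg_l^2/\epsilon$. For these we use the bound $t^4/4$ and $\bar n_l\le(\beta\epsilon\omega_l)^{-1}$. ∎

We will use the following Gronwall inequality. If $y\ge0$ is bounded and $y_0\ge0$ is nondecreasing, then

$$y(t)\le y_0(t)+\int_0^t\big(\Gamma+M(t-s)\big)y(s)\,ds\quad\Longrightarrow\quad y(t)\le y_0(t)e^{\nu t},\qquad\nu:=\Gamma+\sqrt M.\tag{7}$$

Indeed, for constant $y_0$ the function $y_0e^{\nu t}$ is a supersolution because $\Gamma\nu+M\le\nu^2$. The general case follows by freezing $y_0$ at the final time.

**Remark 2.1.** The correlation function expanded in [7] satisfies $B(t,t)\ge\kappa/(\beta\epsilon^2)$, so it is of order $\epsilon^{-2}$ or larger at order-one friction. In form (B), $\Gamma$ and $\theta$ stay bounded in that regime at every temperature.

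### 2.3 Low-rank approximation

As in [7–9], the bath can be compressed. This step is optional, and we give an error bound that allows for the unbounded coupling operator $x$.

**Proposition 2.3.** *Let $\Pi$ be an orthogonal projection with $|f(t)-\Pi f(t)|\le\delta_r$ on $[0,T]$. Mark with $\Pi$ the quantities obtained by replacing $f$ with $\Pi f$. Then $\theta_\Pi\le\theta$, $\Gamma_\Pi\le\Gamma+\delta_r^2T^2/\epsilon$, and*

$$\|\Psi(t)-\Psi_\Pi(t)\|\le\frac{\delta_rT}{\epsilon}X,$$

*where*

$$X=e^{\nu_\Pi T}\Big(\big\||x|\psi\big\|+T\big\||p|\psi\big\|+\sqrt{\epsilon D}\,\theta+\frac{T^2}{2}\big(\|\nabla U\|_\infty+\|\eta\|_\infty\big)\Big).$$

*If all $\omega_l\le\omega_{\max}$, then for every integer $r\ge e\,\omega_{\max}T$ there is such a projection of rank at most $r$ with $\delta_r=2^{-r}|f(0)|$.*

*Proof.* Put $f^\perp=f-\Pi f$. The bound on $\theta_\Pi$ is immediate. The bound on $\Gamma_\Pi$ follows from

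$$\langle f(u),f(s)\rangle-\langle\Pi f(u),\Pi f(s)\rangle=\langle f^\perp(u),f^\perp(s)\rangle.$$

The discarded modes remain in the vacuum in $\Psi_\Pi$. Therefore $(H-H_\Pi)\Psi_\Pi=\sum_{d,j}x_df^\perp_ja^\dagger_{j,d}\Psi_\Pi$, and the terms with different $d$ are orthogonal. Its norm is at most $\delta_r\||x|\Psi_\Pi\|$. Applying (5) to the initial state and using (7) in $(L^2)^D$ gives $\||x|\Psi_\Pi(t)\|\le X$. Duhamel's formula yields the error bound.

Finally, project onto the span of $f^{(j)}(T/2)$, $0\le j<r$. Since $|f^{(r)}|\le\omega_{\max}^r|f(0)|$, Taylor's formula bounds the error by $|f(0)|(\omega_{\max}T/2)^r/r!\le2^{-r}|f(0)|$. ∎

The resulting trace-norm error in $\rho_s$ is at most $2\delta_rT\,\mathbb EX/\epsilon$. With the other data fixed, accuracy $\delta$ thus needs only $r=O(\omega_{\max}T+\log(1/(\epsilon\delta)))$ modes per direction. The next section applies to any model (4), compressed or not.

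## 3 An exact algorithm for the Caldeira–Leggett model

We first describe the Gaussian flow and bound its width. We then express its residual through jumps and derive the algorithm.

### 3.1 Gaussian wave packets

Write $a_{j,d}=(z_{j,d}+i\pi_{j,d})/\sqrt{2\epsilon}$ with $\pi_{j,d}=-i\epsilon\partial_{z_{j,d}}$. Let $y=(x,z)\in\mathbb R^{D(r+1)}$, and let $\pi$ collect all the momenta. The symbol of (4) is

$$\mathsf h=\frac{|p|^2}{2}+V(x)+\frac\kappa2|x|^2+x\cdot\eta+\sqrt{\frac2\epsilon}\sum_{j,d}x_d\big(z_{j,d}\operatorname{Re}f_j+\pi_{j,d}\operatorname{Im}f_j\big).$$

A *packet* is a function of unit norm of the form

$$\phi(y)=\exp\Big(\frac i\epsilon\Big[\tfrac12(y-Y)\cdot A(y-Y)+P\cdot(y-Y)+S\Big]\Big).$$

Here $Y$ and $P$ are real, $S$ is complex, and $A$ is complex symmetric with $\operatorname{Im}A>0$. Under the density $|\phi|^2$, the variable $x$ is Gaussian. Its mean $Q$ is the $x$-part of $Y$, and its covariance $\Sigma$ is the $x$-block of $\frac\epsilon2(\operatorname{Im}A)^{-1}$.

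Let $U_Q$ be the second-order Taylor polynomial of $U$ at $Q$. A packet solves the Schrödinger equation of (4), with $U$ replaced by $U_{Q(t)}$, when its parameters obey Heller's equations [10, 12]:

$$\begin{aligned}\dot Y&=\nabla_\pi\mathsf h,&\dot A&=-\big(\mathsf h_{yy}+\mathsf h_{y\pi}A+A\mathsf h_{\pi y}+A\mathsf h_{\pi\pi}A\big),\\ \dot P&=-\nabla_y\mathsf h,&\dot S&=P\cdot\dot Y-\mathsf h+\tfrac{i\epsilon}{2}\operatorname{tr}(\mathsf h_{\pi\pi}A).\end{aligned}\tag{8}$$

All derivatives are evaluated at $(t,Y,P)$, and we have used $\operatorname{tr}\mathsf h_{y\pi}=0$. The equations for $(Y,P)$ are globally Lipschitz. Once they are solved, the Hamiltonian is a given quadratic one, so the packet exists for all times and keeps unit norm. We denote this flow by $\mathcal G(t,s)$.

**Proposition 3.1.** *Start from some $\psi_j\otimes\Omega$ and follow (8). At finitely many times, allow the packet to be replaced by any other packet with the same matrix $A$. Then*

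$$\Sigma(t)\le\epsilon\,\sigma(t)^2I,\qquad\sigma(t):=\big(\sigma_0\sqrt{1+t^2}+\theta\big)e^{\nu t}.\tag{9}$$

*Proof.* The equation for $A$ depends on the center only through $K(s):=\nabla^2V(Q(s))$. This matrix is piecewise continuous and has norm at most $M$.

Let $\phi_0$ be the packet with matrix $A(0)$ and $Y=P=0$. Evolve it with $\eta=0$ and with the potential $\frac12x\cdot K(s)x$ in place of $V$. This produces the same $A(t)$, and the center stays at zero. Equation (5) holds for this evolution with $\nabla V(x(s))=K(s)x(s)$, and

$$\|\Sigma(t)\|^{1/2}=\max_{|k|=1}\|k\cdot x(t)\phi_0\|.$$

For $|k|=1$, the assumption on $\psi_j$ and the definition of $\theta$ give

$$\|k\cdot(x+tp)\phi_0\|\le\sqrt\epsilon\,\sigma_0\sqrt{1+t^2},\qquad\Big\|\int_0^t(t-s)\,k\cdot F(s)\phi_0\,ds\Big\|\le\sqrt\epsilon\,\theta.$$

Also, $\|k\cdot K(s)x(s)\phi_0\|\le M\|\Sigma(s)\|^{1/2}$. Inequality (7) now gives (9). ∎

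### 3.2 Jump expansion

Define the rate and its integral by

$$\lambda(t)=2e\,\epsilon^{\alpha/2-1}\sigma(t)^\alpha\|U\|_\alpha,\qquad\Lambda=\int_0^t\lambda(s)\,ds.\tag{10}$$

If $\|U\|_\alpha=0$, the Gaussian flow is already exact, so we assume $\|U\|_\alpha>0$. A *jump* of a packet $\phi$ at time $t$ consists of three steps.

1. Draw $k$ from the probability measure $|k|^\alpha|\mu|(dk)/\|U\|_\alpha$. Put $u=k\cdot(x-Q)$ and $v=k\cdot\Sigma k>0$.
2. Draw $\zeta$ uniformly on the circle $|\zeta|=v^{-1/2}$.
   - If $v\le1$, draw $\tau\in[0,1]$ with density $3(1-\tau)^2$, and set $(c,w)=\big((i/\zeta)^3,\ \zeta+i\tau\big)$.
   - If $v>1$, draw $\tau\in[0,1]$ with density $2(1-\tau)$. Set $(c,w)=\big(2(i/\zeta)^2,\ \zeta+i\tau\big)$ or $\big(-2(i/\zeta)^2,\ \zeta\big)$, each with probability $1/2$.
3. Return the new packet and its weight,

$$\phi^+=e^{wu-(\operatorname{Re}w)^2v}\,\phi,\qquad m=-i\,e^{ik\cdot Q}\,\frac{d\mu}{d|\mu|}(k)\,\frac{c\,e^{(\operatorname{Re}w)^2v}}{2e\,\big(\epsilon\sigma(t)^2|k|^2\big)^{\alpha/2}}.\tag{11}$$

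**Proposition 3.2.** *If $\phi$ satisfies (9), then $\phi^+$ is a packet with the same matrix $A$, the weight satisfies $|m|\le1$, and*

$$-\frac i\epsilon(U-U_Q)\phi=\lambda(t)\,\mathbb E[m\phi^+].\tag{12}$$

*Proof.* Under $|\phi|^2$, the variable $u$ is a centered Gaussian of variance $v$. Hence $\|e^{wu}\phi\|=e^{(\operatorname{Re}w)^2v}$ and $\|\phi^+\|=1$. Multiplication by the exponential of a linear function does not change $A$.

By (2),

$$U-U_Q=\int e^{ik\cdot Q}R(u)\,\mu(dk),\qquad R(u)=e^{iu}-1-iu+\frac{u^2}{2}.$$

Taylor's formula gives two expressions for the remainder:

$$R(u)=\frac{(iu)^3}{2}\int_0^1(1-\tau)^2e^{i\tau u}\,d\tau=(iu)^2\int_0^1(1-\tau)\big(e^{i\tau u}-1\big)\,d\tau.$$

Cauchy's formula gives $u^q=q!\,\mathbb E[\zeta^{-q}e^{\zeta u}]$. Insert this with $q=3$ into the first expression when $v\le1$, and with $q=2$ into the second when $v>1$. In both cases,

$$R(u)=\mathbb E[c\,e^{wu}\mid k].$$

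Averaging (11) over $k$ then proves (12) pointwise.

Since $2\le\alpha\le3$, we have $|c|=v^{3/2}\le v^{\alpha/2}$ in the first case and $|c|=2v\le2v^{\alpha/2}$ in the second. Moreover, $(\operatorname{Re}w)^2v\le1$, and $v\le\epsilon\sigma(t)^2|k|^2$ by (9). Thus $|m|\le1$. In particular, the expectation in (12) converges absolutely in $L^2$. ∎

**Remark 3.1.** A jump is an explicit update of the parameters. With $\tilde k=(k,0)$ and $\Delta Y=\epsilon(\operatorname{Re}w)(\operatorname{Im}A)^{-1}\tilde k$, completing the square gives

$$Y^+=Y+\Delta Y,\qquad P^+=P+(\operatorname{Re}A)\Delta Y+\epsilon(\operatorname{Im}w)\tilde k,$$

$$S^+=S+P\cdot\Delta Y+\tfrac12\Delta Y\cdot A\Delta Y-i\epsilon\big(w\,\tilde k\cdot\Delta Y-(\operatorname{Re}w)^2v\big).$$

We now combine the flow with the jumps. Given $j$ and $n$, draw $n$ independent times in $[0,t]$ with density $\lambda/\Lambda$ and sort them. Start from $\psi_j\otimes\Omega$, follow (8), and jump at these times. Let $\phi_{j,n}$ be the packet at time $t$, and let $m_1,\dots,m_n$ be the weights.

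**Theorem 3.3.** *For every $\epsilon>0$, every $\eta$ and every $t\in(0,T]$,*

$$\Psi(t)=\sum_{j=1}^Jb_j\sum_{n=0}^\infty\frac{\Lambda^n}{n!}\,\mathbb E\big[m_1\cdots m_n\,\phi_{j,n}\big].\tag{13}$$

*Each expectation has norm at most one. Truncation at $n\le\bar N$ has $L^2$ error at most $Z_0\Lambda^{\bar N+1}/(\bar N+1)!$. In form (B),*

$$\Lambda\le2eT\Big[\Big(\sigma_0\sqrt{1+T^2}+\sqrt{\kappa T^3/2}\Big)e^{\kappa T^2+\sqrt MT}\Big]^\alpha\epsilon^{\alpha/2-1}\|U\|_\alpha,\tag{14}$$

*whatever the temperature, the number of bath modes and their frequencies.*

*Proof.* By Propositions 3.1 and 3.2 and induction on the number of jumps, every packet in the construction satisfies (9). Let $\phi$ be such a packet at time $s$. Differentiating $\mathcal U(t,s')\mathcal G(s',s)\phi$ in $s'$ and using (12), we obtain

$$\begin{aligned}\mathcal U(t,s)\phi&=\mathcal G(t,s)\phi-\frac i\epsilon\int_s^t\mathcal U(t,s')\,(U-U_{Q(s')})\,\mathcal G(s',s)\phi\,ds'\\&=\mathcal G(t,s)\phi+\int_s^t\lambda(s')\,\mathbb E\big[m\,\mathcal U(t,s')\big(\mathcal G(s',s)\phi\big)^+\big]\,ds'.\end{aligned}$$

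The last integrand contains the exact propagator acting on another packet of the construction, so the identity can be iterated.

After $\bar N+1$ applications, the term with $n\le\bar N$ jumps is an integral over $0\le s_1\le\dots\le s_n\le t$ with weight $\prod_i\lambda(s_i)$. This weight has total mass $\Lambda^n/n!$, and its normalization is the law of the sorted times. The remainder has the same form with $n=\bar N+1$, except that its last stage is $\mathcal U(t,s_n)$. Unitarity and $|m_i|\le1$ bound its norm by $\Lambda^{\bar N+1}/(\bar N+1)!$.

Summing over $j$ and letting $\bar N\to\infty$ proves (13). The bound (14) follows from (9), (10) and Proposition 2.2. ∎

**Remark 3.2.** The dimension enters (14) only through $M$ and $\|U\|_\alpha$. Suppose that $\|K\|$ is bounded and $U$ is a sum of $O(D)$ uniformly controlled terms, with each coordinate appearing in boundedly many of them. Then $M=O(1)$ and $\|U\|_\alpha=O(D)$. For $\alpha=3$ this gives $\Lambda\le C\sqrt\epsilon D$.

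### 3.3 An algorithm for the reduced density matrix

We compute the terms without jumps directly and sample the others. Put

$$W=Z_0(e^\Lambda-1),\qquad Z=Z_0+W=Z_0e^\Lambda.$$

> **Algorithm 1.** One realization of the reduced density matrix.
>
> **Input:** the time $t$, the sample size $N$, the coupling $f$, the decomposition (3), and routines that evaluate $U,\nabla U,\nabla^2U$ and draw $k$ together with the phase of $\mu$.
>
> 1. In form (B), draw $\eta$.
> 2. Compute $\Phi=\sum_jb_j\,\mathcal G(t,0)(\psi_j\otimes\Omega)$ from (8).
> 3. For $i=1,\dots,N$, independently:
>    - draw $j$ with probability $|b_j|/Z_0$;
>    - draw $n\ge1$ with probability $\Lambda^n/(n!(e^\Lambda-1))$;
>    - generate $\phi_{j,n}$ and its weights, and set $\chi_i=W\frac{b_j}{|b_j|}m_1\cdots m_n\phi_{j,n}$.
>
> **Output:** $\Psi_N=\Phi+\frac1N\sum_i\chi_i$ and $\rho_N=\operatorname{tr}_b|\Psi_N\rangle\langle\Psi_N|$.

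The partial trace of a pair of packets is an explicit Gaussian integral, and $\rho_N$ is positive semidefinite by construction. Below, $\|\cdot\|_1$ is the trace norm. It also bounds the $L^1$ error of the position density.

**Theorem 3.4.** *The following statements hold for every $\epsilon>0$.*

*(a) The operator $\hat\rho=\operatorname{tr}_b|\Phi+\chi_1\rangle\langle\Phi+\chi_2|$ satisfies $\mathbb E\hat\rho=\rho_s(t)$ and $\|\hat\rho\|_1\le(1+2W)^2$. Hence the mean of $N$ independent copies estimates $\operatorname{tr}(O\rho_s(t))$ without bias, with root mean square error at most $\|O\|(1+2W)^2/\sqrt N$.*

*(b) We have*

$$\mathbb E\|\rho_N-\rho_\eta(t)\|_1\le\frac{2W}{\sqrt N}+\frac{W^2}{N},\qquad\|\mathbb E\rho_N-\rho_s(t)\|_1\le\frac{W^2}{N}.$$

*In form (A), $\rho_\eta=\rho_s$, so the first bound controls a single realization.*

*(c) Using at most $Z^2$ realizations on average, one can draw a point whose law is within total variation distance $W^2/N$ of the position density $\rho_s(t,x)$.*

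*Proof.* Condition on $\eta$. Theorem 3.3 gives $\Phi+\mathbb E\chi_i=\Psi(t)$, and $\|\chi_i\|\le W$.

(a) Independence gives $\mathbb E[\hat\rho\mid\eta]=\rho_\eta$, and Proposition 2.1 gives the mean. Since $\Phi+\chi_i=\Psi+(\chi_i-\mathbb E\chi_i)$, this vector has norm at most $1+2W$. The partial trace does not increase the trace norm.

(b) The error $\mathcal E=\Psi_N-\Psi$ has conditional mean zero, and $\mathbb E\|\mathcal E\|^2\le W^2/N$. We have

$$|\Psi_N\rangle\langle\Psi_N|-|\Psi\rangle\langle\Psi|=|\mathcal E\rangle\langle\Psi|+|\Psi\rangle\langle\mathcal E|+|\mathcal E\rangle\langle\mathcal E|.$$

Taking trace norms proves the first bound. Taking expectations first removes the two cross terms, as in the ensemble argument of [27]. Thus $\mathbb E\rho_N-\rho_s$ is positive semidefinite with trace $q:=\mathbb E\|\mathcal E\|^2\le W^2/N$.

(c) Write $\Psi_N=\sum_{i=1}^{J+N}\tilde b_i\phi_i$ with packets $\phi_i$, so that $\sum_i|\tilde b_i|\le Z$. Select $i$ with probability $|\tilde b_i|/Z$, and reject with the remaining probability. Draw $y$ from the Gaussian density $|\phi_i|^2$, and accept it with probability

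$$\frac{|\Psi_N(y)|^2}{Z\sum_i|\tilde b_i|\,|\phi_i(y)|^2}.$$

This ratio is at most one by the Cauchy–Schwarz inequality. After any rejection, restart with a new realization, including a new $\eta$.

One trial produces an accepted $y$ with subprobability density $\mathbb E|\Psi_N(y)|^2/Z^2$. It therefore succeeds with probability $(1+q)/Z^2\ge Z^{-2}$. The $x$-part of the output has density $\mathbb E\rho_N(x,x)/(1+q)$. By the proof of (b), this is a mixture that gives weight $1/(1+q)$ to $\rho_s(t,x)$. The total variation distance is at most $q$. ∎

The computational cost is as follows.

- **One packet.** The storage is $O(D^2r^2)$. Since $\mathsf h_{\pi\pi}$ has rank $D$ and $\mathsf h_{y\pi}$ is sparse, a time step of (8) costs $O(D^3r^2)$, besides evaluating the potential. A jump costs $O(D^3r^3)$, and the mean number of jumps is $\Lambda/(1-e^{-\Lambda})\le1+\Lambda$. The expected cost is therefore
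$$O\big(D^3r^2\,(N_t+(1+\Lambda)r)\big).$$
After compression, $L$ enters only through the tabulation of $\Pi f$ and $\eta$.
- **Observables.** For $\|O\|\le1$, accuracy $\delta$ takes $O(J(1+2W)^4\delta^{-2})$ packets, together with the Gaussian matrix elements of $O$.
- **Whole density matrix in form (A).** Expected trace-norm error $\delta\le1$ takes $N=\lceil9W^2\delta^{-2}\rceil$. Evaluating the density at $N_x$ points then costs $O\big((J+N)^2(D^3r^3+D^2N_x)\big)$.
- **Position samples.** Total variation error $\delta$ takes at most $Z^2(J+\lceil W^2/\delta\rceil)$ packets per sample on average.

By (14), the packet counts in form (B) are bounded uniformly in $\epsilon\le1$, $\beta$ and $L$. By (6), the same holds in form (A) when $\kappa=O(\beta\epsilon)$.

For $\alpha=3$ and fixed data, $W^2=O(\epsilon)$. Already with $N=1$, the ensemble $\mathbb E\rho_N$ is then accurate to $O(\epsilon)$ in trace norm. This is the order of the FGA error in [7], but it now holds at order-one friction and decreases as $1/N$.

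**Remark 3.3.** The theorems refer to exact solutions of (8). If every computed packet is within $\delta'$ of the exact one in $L^2$, with the same weights, then $\Psi_N$ changes by at most $Z\delta'$. As in FGA, the phase $S$ must be accurate relative to $\epsilon$, so $N_t$ depends on $\epsilon$ and on the integrator. The uniformity claimed above concerns the number of packets.

## 4 Examples

We consider the double slit of [7], then a product system that shows the sharpness of Theorem 3.3, and finally an interacting chain.

### 4.1 Double slit

The barrier in [7] is a product of two $C^2$ piecewise polynomials, each constant outside a bounded interval. After the constants are subtracted, their Fourier transforms are $O(|k|^{-4})$. Hence (2) holds for every $\alpha\in[2,3)$. The initial state satisfies (3) with $J=2$ and $Z_0\le\sqrt2$.

The Ohmic bath of [7] has $\kappa\le\epsilon^2\xi\omega_c$, where $\xi$ is the coupling parameter and $\omega_c$ is the cutoff frequency. For fixed $\beta$, form (A) therefore reaches expected trace-norm error $\delta$ with

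$$N=O\big(1+\epsilon^{\alpha-2}\delta^{-2}\big),$$

uniformly for $\xi=O(\epsilon^{-1})$. Form (B) gives uniform bounds for observables and position samples up to $\xi=O(\epsilon^{-2})$. This covers the regime of strong decoherence that [7] identifies as beyond the reach of its method. These are scaling statements, and the constant in (14) is large for a steep barrier.

### 4.2 Independent anharmonic oscillators

Theorem 3.3 writes $\Psi(t)$ as an integral of packets against a complex measure of total variation at most $Z$. The next result shows that the exponent in $Z=Z_0e^\Lambda$ has the best possible order in $\epsilon$ and $D$.

**Proposition 4.1.** *Let $c_l=0$ and*

$$V(x)=\sum_{d=1}^D\Big(\tfrac12x_d^2+2\sin x_d-\sin2x_d\Big),\qquad\psi(x)=(\pi\epsilon)^{-D/4}e^{-|x|^2/(2\epsilon)}.$$

*There are constants $c,\epsilon_0>0$ with the following property. For all $D$ and all $\epsilon\le\epsilon_0$, every representation of the system wave function at $t=\pi$ as an integral of packets has total variation at least $e^{c\sqrt\epsilon D}$.*

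Here $Z_0=1$, $M\le7$ and $\|U\|_3=10D$, so Theorem 3.3 gives the matching upper bound $e^{C\sqrt\epsilon D}$. The proof is in Appendix A.

### 4.3 Chain of dissipative oscillators

Locality removes the dependence on $D$ for observables of one site. The argument is of Lieb–Robinson type, as developed for anharmonic lattices in [28].

**Proposition 4.2.** *Let $\epsilon\le1$, let $K$ be diagonal, and let $U=\sum_dU_d(x_d,x_{d+1})$, where $U_d$ has Fourier measure $\mu_d$. Let $\psi$ be a product of one-dimensional states of the form (3). Assume that a constant $C_0$ bounds $T$, $\kappa$, $\|K\|$, every $\int(1+|k|)^2|\mu_d|(dk)$, and the values $J,Z_0,\sigma_0$ of every factor. Let*

$$O=\int e^{ikx_{d_0}}\,\varpi(dk),\qquad\int(1+|k|)\,|\varpi|(dk)\le1.$$

*Then $\operatorname{tr}(O\rho_s(t))$ can be estimated with root mean square error $\delta$ using $\delta^{-2-o(1)}$ packets as $\delta\to0$. Each packet involves $O(\log(1/\delta))$ sites. The constants depend only on $C_0$.*

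*Proof.* Use form (B) and fix $\eta$. Delete the bonds $U_{d_0-\ell-1}$ and $U_{d_0+\ell}$, when present, and mark the resulting model with a prime. By (5), the difference $\Delta_d(t)=x_d(t)-x_d'(t)$ satisfies

$$\Delta_d(t)=-\int_0^t\big[\Gamma(t,s)+K_{dd}(t-s)\big]\Delta_d(s)\,ds-\int_0^t(t-s)\big[\partial_dU(x(s))-\partial_dU'(x'(s))\big]ds.$$

The second integrand is a bounded operator, uniformly in $d$. Solving this Volterra equation with scalar kernel shows that $\Delta_d(t)$ extends to an operator of norm at most $C$.

For $|d-d_0|<\ell$, the functions $\partial_dU$ and $\partial_dU'$ coincide and involve only $x_{d-1},x_d,x_{d+1}$. Duhamel's formula gives

$$\|e^{ik\cdot x(s)}-e^{ik\cdot x'(s)}\|\le\sum_{d'}|k_{d'}|\,\|\Delta_{d'}(s)\|.$$

Integrating against the Fourier measures yields

$$\|\Delta_d(t)\|\le C\int_0^t\max_{|d'-d|\le1}\|\Delta_{d'}(s)\|\,ds,\qquad|d-d_0|<\ell.$$

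After $\ell$ iterations, $\|\Delta_{d_0}(t)\|\le C(CT)^\ell/\ell!$. The same quantity bounds the change in the expectation of $O$, uniformly in $\eta$. It is at most $\delta/2$ for some $\ell=O(\log(1/\delta)/\log\log(1/\delta))$.

In the primed model, the block containing $d_0$ decouples and has at most $2\ell+1$ sites. For this block, $M=O(1)$, $\|U\|_2=O(\ell)$ and $J,Z_0=e^{O(\ell)}$. Thus (14) with $\alpha=2$ gives $W=e^{O(\ell)}=\delta^{-o(1)}$. Theorem 3.4(a) completes the proof. ∎

## 5 Conclusion

We have represented the Caldeira–Leggett dynamics exactly by Gaussian packets that follow Langevin trajectories and jump at a rate of order $\epsilon^{\alpha/2-1}$. Compared with [7], the semiclassical error and the Dyson truncation are removed, and the admissible friction grows from order $\epsilon^2$ to order one. The number of packets is bounded uniformly in $\epsilon$, the temperature and the bath size.

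Three limitations remain.

1. Assumption (2) excludes potentials with unbounded Hessian, such as the quartic double well of [7], unless they are modified outside a bounded region. We have not estimated the error of that modification.
2. The bound on $\Lambda$ grows rapidly with $T$, so the method is intended for finite times.
3. The uniformity in $\epsilon$ requires $J$ and $Z_0$ to stay bounded. General initial states can be expanded in Gaussians, but these quantities may then grow as $\epsilon\to0$.

Proposition 4.1 shows that a representation with smaller weight in high dimension would need basis functions other than Gaussians. Finding such a representation, and testing Algorithm 1 numerically, are natural next steps.

## A Proof of Proposition 4.1

We construct a test function whose overlap is at most one with every packet, but is exponentially large with the solution.

**The solution.** Rescale $x=\sqrt\epsilon\,y$, which maps packets to packets. The solution is $\varphi^{\otimes D}$, where

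$$i\partial_t\varphi=\Big(-\tfrac12\partial_y^2+\tfrac12y^2+U_\epsilon(y)\Big)\varphi,\qquad U_\epsilon(y)=\frac{2\sin(\sqrt\epsilon y)-\sin(2\sqrt\epsilon y)}{\epsilon}.$$

Let $h_n$ be the normalized Hermite functions, so that $\varphi(0)=h_0$. For all $y$,

$$|U_\epsilon|\le C\sqrt\epsilon\,|y|^3,\qquad|U_\epsilon-\sqrt\epsilon\,y^3|\le C\epsilon^{3/2}|y|^5.$$

First-order perturbation theory in $\sqrt\epsilon\,y^3$ gives a polynomial times a Gaussian. By these bounds, its residual is $O(\epsilon)$ in $L^2$, and Duhamel's formula bounds its error by $O(\epsilon)$. We have

$$y^3h_0=2^{-3/2}(3h_1+\sqrt6\,h_3),\qquad-i\int_0^\pi e^{-in(\pi-s)}ds=-\frac2n\quad(n\text{ odd}).$$

Therefore

$$e^{i\pi/2}\varphi(\pi)=h_0-\sqrt\epsilon\Big(\frac{3}{\sqrt2}h_1+\frac1{\sqrt3}h_3\Big)+O(\epsilon).\tag{15}$$

**The test function in one dimension.** Choose a real $b\in C_c^\infty(\mathbb R)$ that is orthogonal to $h_0,h_1,h_2$ and satisfies $\langle b,h_3\rangle=-1$. This is possible because these four functions are linearly independent on any interval.

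Every positive normalized Gaussian has the form $g(y)=e^{-\ell/2}h_0(e^{-\ell}(y-a))$, and

$$\langle h_0,g\rangle=(\cosh\ell)^{-1/2}\exp\Big(-\frac{a^2}{2(1+e^{2\ell})}\Big)\le1-c_1\min(1,a^2+\ell^2)$$

for some $c_1>0$. The function $(a,\ell)\mapsto\langle b,g\rangle$ is smooth and bounded. It vanishes at the origin together with its gradient, because there $\partial_ag$ is a multiple of $h_1$ and $\partial_\ell g$ is a multiple of $h_2$. Hence $|\langle b,g\rangle|\le C_1\min(1,a^2+\ell^2)$.

Fix $c_2>0$ so small that $h=h_0+c_2b$ is nonnegative and $c_2C_1\le c_1$. Then $\langle h,g\rangle\le1$ for every positive normalized Gaussian $g$.

**Tensorization.** Let $G(y',y_D)$ be a positive Gaussian on $\mathbb R^D$. Each slice at fixed $y'$ is Gaussian, so

$$\int h(y_D)\,G(y',y_D)\,dy_D\le\|G(y',\cdot)\|_{L^2(\mathbb R)}.$$

The right-hand side is a positive Gaussian in $y'$ with the same $L^2$ norm as $G$. Since $h\ge0$, induction on $D$ gives $\langle h^{\otimes D},G\rangle\le\|G\|$. The modulus of any packet $\phi$ is a positive normalized Gaussian, so $|\langle h^{\otimes D},\phi\rangle|\le1$.

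By (15), any measure representing $\varphi(\pi)^{\otimes D}$ thus has total variation at least

$$|\langle h,\varphi(\pi)\rangle|^D=\Big(1+\frac{c_2}{\sqrt3}\sqrt\epsilon+O(\epsilon)\Big)^D.$$

For $\epsilon\le\epsilon_0$, this is at least $e^{c\sqrt\epsilon D}$, with $c$ and $\epsilon_0$ independent of $D$. ∎
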